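\documentclass[11pt]{article}

\usepackage[top=1in, bottom=1.25in, left=0.9in, right=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of the covariance bound\\ for the Sherrington--Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of El Alaoui and Gaitonde that, at zero external field and any $\beta<1$, the covariance matrix of the Sherrington--Kirkpatrick model has expected operator norm bounded uniformly in the dimension. After weighting the disorder by the squared partition function, we compute the error in the TAP formula for the covariance exactly, in terms of a single Curie--Weiss magnetization. The trapezoid rule shows that its only potentially divergent term is nonpositive, and the Pr\'ekopa--Leindler inequality removes the weight. The proof uses no cavity method, graph expansion or previously known overlap estimate.
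\end{abstract}

\section{Introduction and main result}
\label{sec:intro}

Let $(g_{ij})_{i<j}$ be independent standard Gaussian variables and let $\beta\ge0$. The Sherrington--Kirkpatrick (SK) model without external field is the random probability measure
\begin{equation}\label{eq:sk}
\mu(\sigma)\ \propto\ \exp\Big\{\frac{\beta}{\sqrt n}\sum_{i<j}g_{ij}\sigma_i\sigma_j\Big\}\,,\qquad \sigma\in\{-1,+1\}^n\,.
\end{equation}
We write $\langle\,\cdot\,\rangle$ for the average over independent samples $\sigma,\tau$ from $\mu$. Since $\mu$ is invariant under $\sigma\mapsto-\sigma$, its covariance matrix is
\[
M:=\cov(\mu)=\langle\sigma\sigma^\top\rangle\,.
\]
For $\beta<1$, Talagrand~\cite[Section 11.5]{Tal11} bounded $\E\|M\|_{\op}$ by a power of $\log n$ and conjectured a bound independent of $n$. El Alaoui and Gaitonde~\cite[Theorem 1.1]{EG24} proved the conjecture. Their argument rests on precise asymptotic expansions of five overlap moments, imported from~\cite{Tal11,BMRT04}. In this note we prove their theorem directly:

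\begin{theorem}\label{thm:main}
For every $0\le\beta<1$ there is $C(\beta)<\infty$ such that $\E\|\cov(\mu)\|_{\op}\le C(\beta)$ for all $n\ge1$.
\end{theorem}

It is convenient to complete the couplings to a GOE matrix. Let $G$ be symmetric, with $G_{ij}=g_{ij}/\sqrt n$ for $i<j$ and with independent diagonal entries $G_{ii}\sim\mathsf N(0,2/n)$. On the space of symmetric matrices, $G$ has density $\varphi(G)\propto\exp(-n\|G\|_F^2/4)$. The diagonal only adds a constant to the energy, so
\[
\mu(\sigma)=\frac1Z\,e^{\frac\beta2\sigma^\top G\sigma}\,,\qquad Z=Z(G):=\sum_{\sigma}e^{\frac\beta2\sigma^\top G\sigma}\,.
\]
As in~\cite{EG24}, the main step is to show that $M$ is an approximate inverse of
\[
T:=(1+\beta^2)I-\beta G\,.
\]

\begin{theorem}\label{thm:tap}
For all $0\le\beta<1$ and $n\ge1$,
\begin{equation}\label{eq:tap}
\E\|TM-I\|_F\ \le\ K(\beta):=\frac{\sqrt3\,\beta}{1-\beta^2}\,\exp\Big(\frac{\beta^2}{1-\beta^2}\Big)\,.
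\end{equation}
\end{theorem}

We prove Theorem~\ref{thm:tap} in Section~\ref{sec:proof}; the only result cited there is the Pr\'ekopa--Leindler inequality. The passage to Theorem~\ref{thm:main} is the one in~\cite{EG24}. It uses the standard GOE tail bound $\P(\lambda_{\max}(G)>2+t)\le e^{-nt^2/4}$ for $t>0$; see~\cite[Theorem II.11]{DS01}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=(1-\beta)^2/2$ and $\cE=\{\lambda_{\max}(G)>2+\delta\}$. Outside $\cE$ we have $\lambda_{\min}(T)\ge(2-\beta)\delta\ge\delta$, so $\|M\|_{\op}\le\delta^{-1}\|TM\|_{\op}$. On $\cE$ we use $\|M\|_{\op}\le\Tr M=n$. Thus
\begin{equation}\label{eq:pointwise}
\|M\|_{\op}\le\delta^{-1}\big(1+\|TM-I\|_F\big)+n\mathbf 1_{\cE}\,.
\end{equation}
Since $n\P(\cE)\le ne^{-n\delta^2/4}\le4/(e\delta^2)$, taking expectations gives
\[
\E\|M\|_{\op}\le\frac{2(1+K(\beta))}{(1-\beta)^2}+\frac{6}{(1-\beta)^4}\,.\qedhere
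\]
\end{proof}

Section~\ref{sec:related} explains the method and its sources. Section~\ref{sec:higher}, which is not needed for Theorem~\ref{thm:main}, extends~\eqref{eq:tap} to higher moments and recovers the mean square estimate of~\cite[Theorem 1.3]{EG24}.

\section{The choice of weight and related work}
\label{sec:related}

The prediction $M\approx T^{-1}$ comes from the TAP free energy and goes back to Plefka~\cite{Ple82}. To verify it, one wants to average $\|TM-I\|_F^2$ over the disorder. The obstacle is the factor $1/Z$ in $M$. Each Gaussian integration by parts differentiates this factor and creates a new replica. The resulting formula in~\cite{EG24} involves four replicas, and its terms of order $n$ cancel only once $\E\langle(\sigma\cdot\tau/n)^2\rangle$ is known to order $n^{-2}$.

Multiplying by $Z^2$ clears the denominator. Only two replicas remain, and conditionally on them the disorder is a shifted GOE matrix. The cancellation then reduces to the mean-field bound on the Curie--Weiss susceptibility, which holds for every $n$ with no error term. The price of the weight is the factor $\E[Z^2]\,\E[Z^{-2}]$, and the same susceptibility bound controls it.

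The closest work after~\cite{EG24} is that of Du, Huang, Mohanty and Rajaraman~\cite{DHMR26}. They prove that $\|M\|_{\op}\le L(\beta,a)$ with probability at least $1-n^{-a}$ for any fixed $a$, which is stronger than Theorem~\ref{thm:main}. Their proof is a cavity expansion that takes overlap concentration as an input. In describing an earlier approach to their results, they also report having bounded $\E\|Z(TM-I)\|_F^2/(\E Z)^2$ by direct expansion~\cite[Section 1.4]{DHMR26}. We therefore claim no priority for this weighted quantity or for its boundedness. Our contribution is to bound it in a few lines, through the identity~\eqref{eq:exact} and Lemma~\ref{lem:cw}, and to turn that bound into a complete elementary proof of Theorem~\ref{thm:main}.

The individual tools are classical. The tilted law below is a two-replica version of the planted model used, for example, in~\cite{EMS22}, and a related reweighting appears in the work of Du and Huang~\cite{DH26} at $\beta=1$. The idea of controlling the lower tail of $Z$ through the convexity of $\log Z$ and a second moment estimate is Talagrand's~\cite[Section 2.2]{Tal03}. We implement it with Maurey's argument for the Gaussian infimum convolution inequality~\cite{Mau91}. A sharper bound on negative moments follows from a theorem of Chen~\cite{Che23}, which we use only in Section~\ref{sec:higher}.

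Other methods give information that ours does not. Brennecke, Schertzer, Xu and Yau~\cite{BSXY24} show by a graph expansion that $\|M-T^{-1}\|_{\op}\to0$ in probability, and Brennecke, Xu and Yau~\cite{BXY23} treat an external field. Covariance bounds also follow from functional inequalities. These were established for $\beta<1/4$ by Bauerschmidt and Bodineau~\cite{BB19}, and a recent preprint~\cite{Ope26} gives a spectral gap for all $\beta<1$ with probability tending to one.

\section{Proof of Theorem~\ref{thm:tap}}
\label{sec:proof}

Let $\Q$ be the law of a triple $(G,\sigma,\tau)$ with density proportional to
\begin{equation}\label{eq:Q}
\varphi(G)\,\exp\Big\{\frac\beta2\big(\sigma^\top G\sigma+\tau^\top G\tau\big)\Big\}\,,
\end{equation}
and set $R=\sigma\cdot\tau/n$ and $x=\sqrt n\,R$. We read~\eqref{eq:Q} in two ways.

\begin{itemize}
\item[(a)] Summing over $\sigma,\tau$ shows that $G$ has density $Z^2\varphi/\E[Z^2]$ under $\Q$. Given $G$, the vectors $\sigma,\tau$ are independent samples from $\mu$.
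\item[(b)] Let $S=\sigma\sigma^\top+\tau\tau^\top$, so that $\|S\|_F^2=2n^2+2nx^2$. Completing the square shows that~\eqref{eq:Q} is proportional to $\varphi(G-\beta S/n)\,e^{\beta^2x^2/2}$. Hence $(\sigma,\tau)$ has the uniform law weighted by $e^{\beta^2x^2/2}$, and $G=\beta S/n+G'$ with $G'$ a GOE matrix independent of $(\sigma,\tau)$.
\end{itemize}

By (b), $x$ is the normalized magnetization of a Curie--Weiss model with spins $\sigma_i\tau_i$. We first bound its moments.

\begin{lemma}\label{lem:cw}
For every integer $k\ge0$, $\ (1-\beta^2)\,\E_\Q[x^{2k+2}]\le(2k+1)\,\E_\Q[x^{2k}]$. In particular,
\begin{equation}\label{eq:cw}
\E_\Q[x^2]\le\frac1{1-\beta^2}\,,\qquad \E_\Q[x^4]\le\frac3{(1-\beta^2)^2}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\E_0$ denote the uniform average over $(\sigma,\tau)$. Under it, $x=h\sum_i\varepsilon_i$, where $h=n^{-1/2}$ and the $\varepsilon_i=\sigma_i\tau_i$ are independent uniform signs. Write $x=y+h\varepsilon_1$. If $f'$ is convex, the trapezoid rule overestimates its integral over $[y-h,y+h]$. By symmetry between the coordinates,
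\[
\E_0[xf(x)]=\frac{\E_0[\varepsilon_1f(x)]}{h}=\E_0\,\frac{f(y+h)-f(y-h)}{2h}\le\E_0\,\frac{f'(y+h)+f'(y-h)}2=\E_0[f'(x)]\,.
\]
Take $f(t)=t^{2k+1}e^{\beta^2t^2/2}$. Its derivative $\big((2k+1)t^{2k}+\beta^2t^{2k+2}\big)e^{\beta^2t^2/2}$ is an even power series with nonnegative coefficients, so it is convex. Dividing by $\E_0[e^{\beta^2x^2/2}]$ gives the claim.
\end{proof}

\paragraph{The weighted error:} Since $M=\langle\sigma\sigma^\top\rangle=\langle\tau\tau^\top\rangle$,
\[
\|TM-I\|_F^2=\Tr(MT^2M)-2\Tr(TM)+n=\big\langle nR\,(T\sigma\cdot T\tau)-2\,\sigma\cdot T\sigma\big\rangle+n\,.
\]
By (a), we may drop the brackets when taking the expectation under $\Q$. By (b), $T=\bar T-\beta G'$ with $\bar T=(1+\beta^2)I-\beta^2S/n$, and
\[
\bar T\sigma=\sigma-\beta^2R\,\tau\,,\qquad \bar T\tau=\tau-\beta^2R\,\sigma\,.
\]
As $\E[G']=0$ and $\E[(G')^2]=(1+1/n)I$, we find
\begin{align*}
\E_\Q[\,\sigma\cdot T\sigma\mid\sigma,\tau\,]&=n(1-\beta^2R^2)\,,\\
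\E_\Q[\,T\sigma\cdot T\tau\mid\sigma,\tau\,]&=n\big(R-2\beta^2R+\beta^4R^3\big)+\beta^2(n+1)R\,.
\end{align*}
Substituting, and using $nR^2=x^2$, gives the exact formula
\begin{equation}\label{eq:exact}
\E_\Q\|TM-I\|_F^2=n\Big((1-\beta^2)\,\E_\Q[x^2]-1\Big)+3\beta^2\,\E_\Q[x^2]+\beta^4\,\E_\Q[x^4]\,.
\end{equation}
By~\eqref{eq:cw} the first term is nonpositive, and therefore
\begin{equation}\label{eq:weighted}
\E_\Q\|TM-I\|_F^2\le\frac{3\beta^2}{1-\beta^2}+\frac{3\beta^4}{(1-\beta^2)^2}=\frac{3\beta^2}{(1-\beta^2)^2}\,.
\end{equation}

\paragraph{Removing the weight:} Recall the Pr\'ekopa--Leindler inequality~\cite[Section 7]{Gar02}: if $u,v,w$ are nonnegative integrable functions on $\R^d$ with $u(a)v(b)\le w\big(\frac{a+b}2\big)^2$ for all $a,b$, then $\int u\int v\le\big(\int w\big)^2$.

\begin{lemma}\label{lem:neg}
We have $\E[Z^2]\,\E[Z^{-2}]\le\exp\big(2\beta^2/(1-\beta^2)\big)$.
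\end{lemma}

\begin{proof}
Let $G,H$ be any symmetric matrices, and let $M$ and $\langle\,\cdot\,\rangle$ refer to the Gibbs measure of $G$. By Jensen's inequality,
\[
\frac{Z(H)}{Z(G)}=\big\langle e^{\frac\beta2\sigma^\top(H-G)\sigma}\big\rangle\ge e^{\frac\beta2\Tr(M(H-G))}\,.
\]
Setting $V(G)=2\beta^2\|M\|_F^2/n=2\beta^2\langle x^2\rangle$, we deduce
\[
2\log\frac{Z(G)}{Z(H)}\le\beta\|M\|_F\|G-H\|_F\le V(G)+\frac n8\|G-H\|_F^2\,.
\]
So the functions $u=Z^2e^{-V}\varphi$ and $v=Z^{-2}\varphi$ satisfy
\[
u(G)\,v(H)\le\varphi(G)\,\varphi(H)\,e^{n\|G-H\|_F^2/8}=\varphi\Big(\frac{G+H}2\Big)^2\,,
\]
where the equality is the parallelogram law. Pr\'ekopa--Leindler with $w=\varphi$ gives $\E[Z^2e^{-V}]\,\E[Z^{-2}]\le1$. Finally, by (a), Jensen's inequality and~\eqref{eq:cw},
\[
\frac{\E[Z^2e^{-V}]}{\E[Z^2]}=\E_\Q[e^{-V}]\ge e^{-2\beta^2\E_\Q[x^2]}\ge e^{-2\beta^2/(1-\beta^2)}\,.\qedhere
\]
\end{proof}

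By Cauchy--Schwarz and (a),
\[
\big(\E\|TM-I\|_F\big)^2\le\E[Z^{-2}]\;\E\big[Z^2\|TM-I\|_F^2\big]=\E[Z^{-2}]\,\E[Z^2]\;\E_\Q\|TM-I\|_F^2\,.
\]
Lemma~\ref{lem:neg} and~\eqref{eq:weighted} bound the right-hand side by $K(\beta)^2$. This proves Theorem~\ref{thm:tap}, and with it Theorem~\ref{thm:main}.\qed

\section{Higher moments}
\label{sec:higher}

The weighted estimate~\eqref{eq:weighted}, applied at a slightly lower temperature, also controls higher moments. Let $A$ be the matrix $G$ with its diagonal set to zero. The case $p=2$ of the next statement contains the Frobenius norm bound of~\cite[Theorem 1.3]{EG24}.

\begin{proposition}\label{prop:higher}
For $0<\beta<1$ and $1\le p<1+\beta^{-2}$ there is $C(\beta,p)<\infty$ such that, for all $n\ge1$,
\[
\E\big\|\big((1+\beta^2)I-\beta A\big)M-I\big\|_F^p+\E\|M\|_{\op}^p\le C(\beta,p)\,.
\]
\end{proposition}

\begin{proof}
It suffices to bound $\E\|TM-I\|_F^p$. The first term is then controlled by Jensen's inequality, since $M$ is a function of $A$ and $\E[G\mid A]=A$, and the second by~\eqref{eq:pointwise}. Put
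\[
e_\beta(\sigma,G)=e^{\frac\beta2\sigma^\top G\sigma-\beta^2n/4}\,,\qquad W=\frac{Z}{\E Z}=2^{-n}\sum_\sigma e_\beta(\sigma,G)\,,
\]
and, showing the dependence of $T$ on $\beta$ and $G$,
\[
X_\beta(G):=W(TM-I)=2^{-n}\sum_\sigma e_\beta(\sigma,G)\big(T_\beta(G)\sigma\sigma^\top-I\big)\,.
\]
Lemma~\ref{lem:cw} at $\beta=0$ says that the even moments of $x$ under $\E_0$ are at most those of a standard Gaussian. Hence $\E[W^2]=\E_0[e^{\beta^2x^2/2}]\le(1-\beta^2)^{-1/2}$, and~\eqref{eq:weighted} yields
\begin{equation}\label{eq:X2}
\E\|X_\beta\|_F^2\le3\beta^2(1-\beta^2)^{-5/2}\qquad\text{for every }\beta<1\,.
\end{equation}

Choose $b\in(\beta,1)$ such that $r:=1+b^2/\beta^2>p$, and let $c=\sqrt{b^2-\beta^2}$. Let $G'$ be an independent copy of $G$ and set $\tilde G=(\beta G+cG')/b$. Then
\[
e_b(\sigma,\tilde G)=e_\beta(\sigma,G)\,e_c(\sigma,G')\,,\qquad T_b(\tilde G)=T_\beta(G)+c^2I-cG'\,.
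\]
Under the probability density $e_c(\sigma,G')$, the matrix $G'$ has mean $c\sigma\sigma^\top/n$, so $(c^2I-cG')\sigma$ has mean zero. It follows that $X_\beta(G)=\E[X_b(\tilde G)\mid G]$. Nelson's hypercontractive inequality~\cite{Nel73} states that $\|\E[f(\tilde G)\mid G]\|_{L^r}\le\|f(G)\|_{L^2}$ when $G,\tilde G$ have correlation $\rho$ and $r=1+\rho^{-2}$. We apply it with $\rho=\beta/b$ and $f=\|X_b\|_F$. By~\eqref{eq:X2} at inverse temperature $b$, the variable $\|X_\beta\|_F$ is bounded in $L^r$ uniformly in $n$.

Chen's theorem~\cite[Theorem 1]{Che23} states that $\lambda\mapsto\lambda^{-1}\log\E[e^{\lambda F}]$ is convex on $\R$ whenever $F$ is a convex function of a Gaussian vector with all exponential moments finite. Take $F=\log W$ and compare the values at $\lambda=-q,1,2$, as in~\cite[Proposition 2.4]{CNZ26}. This gives $\E[W^{-q}]\le\E[W^2]^{q(q+1)/2}$ for all $q>0$. Since $\|TM-I\|_F=W^{-1}\|X_\beta\|_F$, H\"older's inequality with $1/p=1/q+1/r$ completes the proof.
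\end{proof}

\end{document}
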